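\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title[hair-trigger effect]{The hair-trigger effect for wave equations at the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Strauss exponent $p_c(n)$ is the threshold for the hair-trigger effect for the undamped equation $u_{tt}-\Delta u=f(u)$ in every dimension $n\ge2$. Suppose that $f$ is monostable and $f(u)\ge c|u|^{p_c(n)}$ near zero. Then every nonzero compactly supported solution with energy below a positive constant converges to the stable state, in the mean over the whole light cone. The data may have any sign. Under one more condition on $f$, which holds for $u^2-u^3$ in three dimensions, they may also have any size.
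\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$. We are concerned with the long time behavior of solutions to
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u=f(u)&\text{in }\R^n\times(0,\infty),\\
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x)&\text{in }\R^n,
\end{array}\right.
\end{equation}
where $(u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)$ are real and vanish for $|x|>R$. The conserved energy is
\[
E=\int_{\R^n}\Big(\tfrac12u_t^2+\tfrac12|\nabla u|^2+V(u)\Big)dx,\qquad V(u)=-\int_0^uf(v)\,dv.
\]
Let $p_c(n)$ be the Strauss exponent, that is, the positive root of
\[
(n-1)p^2-(n+1)p-2=0.
\]
We assume that $f\in C^1(\R)$ and that, for some $C>0$,
\begin{itemize}
\item[(H1)] $f(0)=f(1)=0$, and $(1-u)f(u)>0$ for all other $u$;
\item[(H2)] $-C|u|^{4/(n-1)}\le f'(u)\le-1/C$ for large $|u|$;
\item[(H3)] $uf'(u)\ge0$ and $f(u)\ge|u|^{p_c(n)}/C$ for small $|u|$.
\end{itemize}
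Thus $V$ has its only minimum at $u=1$, while $u=0$ is an inflection point. The basic example, for $n=2,3$, is $f=u^2-u^3$. Up to scaling, this is the tilted double well at the tilt where the false vacuum ceases to be a local minimum. The linearization at $u=0$ is the free wave equation, so it gives no information on the fate of a localized disturbance.

For the heat equation this question was answered long ago. Fujita [F] found that positive solutions of $u_t-\Delta u=u^p$ blow up when $p<1+2/n$. Aronson and Weinberger [AW] then showed what the blow up means for a nonlinearity that saturates. If $f>0$ on $(0,1)$, $f(1)=0$ and $f(u)\ge cu^{1+2/n}$ near zero, then every nonzero solution with values in $[0,1]$ converges to $1$. They called this the hair-trigger effect. Their proof rests on the maximum principle.

For the wave equation the counterpart of Fujita's theorem is the Strauss conjecture on $f=|u|^p$. Blow up for $p<p_c(n)$ is due to John [J], Glassey [G2] and Sideris [Si]. The critical case was settled by Schaeffer [Sc] for $n=2,3$, and by Yordanov and Zhang [YZ] and Zhou [Z] for $n\ge4$. Small solutions are global when $p>p_c(n)$; see [J], [G1], [GLS]. Later work gave upper bounds for the critical lifespan [TW], [ZH], [ISW].

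These theorems end at the blow up time, and they use the positivity of $|u|^p$. Under (H1)--(H3) there is no blow up, and the source becomes negative as soon as $u$ overshoots $1$. One has to decide whether the large values that appear disperse again or grow into a new phase. We know of no earlier result which decides this. Gallay and Raugel [GR] and Gallay and Joly [GJ] treat fronts in one dimension in the presence of damping. Without damping, Galv\~ao-Sousa and Jerrard [GSJ] follow a well prepared thin wall between two unequal wells for a finite time. The expected picture comes from physics: a bubble of true vacuum expands at the speed of light [C]. See [FKL] for simulations and [K] for a formal analysis of instability fronts.

We prove the counterpart of the theorem of Aronson and Weinberger.

\begin{theorem}\label{main}
Let $n\ge2$ and let $f$ satisfy {\rm(H1)--(H3)}. There is $E_*>0$, depending only on $n$ and $f$, such that every nonzero solution of \eqref{eq} with $E<E_*$ satisfies
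\begin{equation}\label{inv}
\lim_{t\to\infty}\frac1{t^n}\int_{|x|<t}\Big\{|u-1|^2+\Big(1-\frac{|x|}t\Big)\big(u_t^2+|\nabla u|^2\big)\Big\}dx=0.
\end{equation}
Suppose in addition that
\begin{itemize}
\item[(H4)] there is $h\in(0,1]$ such that $(h-u)f(u)>\frac{2(n+1)}{n-1}V(u)$ for all $u\ne0$.
\end{itemize}
Then \eqref{inv} holds for every nonzero solution, whatever its energy.
\end{theorem}

So an arbitrarily small disturbance, of any sign, converts the whole light cone to the state $u=1$. The potential energy released is of order $t^n$, and it is carried by a layer of width $o(t)$ next to the cone.

For $n=3$ and $f=u^2-u^3$, condition (H4) holds with $h=1/3$, the difference of its two sides being $u^2/3$. Hence \emph{every nonzero compactly supported solution of $u_{tt}-\Delta u=u^2-u^3$ in $\R^3$ satisfies \eqref{inv}}. In any dimension, (H4) with $h=1$ is automatic where $V<0$, so it does not restrict $f$ on $[0,1]$. Outside that interval one can take, with $p=p_c(n)$ and $\mu=2(n+1)/(n-1)$, the potentials $|u|^{p+1}(1+|u|)^{\mu-p-1}$ for $u<0$ and $(u-1)^\mu-{\rm const}$ for $u\ge1+\epsilon$. We do not know whether (H4) can be dropped.

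The exponent in (H3) is sharp.

\begin{corollary}\label{cor}
Let $f(u)=|u|^r(1-u)/\sqrt{1+u^2}$ with $1<r\le(n+3)/(n-1)$, and take the data $\varepsilon(u_0,u_1)$, where $u_0,u_1\in C_0^\infty(\R^n)$ are not both zero. For all sufficiently small $\varepsilon>0$, \eqref{inv} holds if $r\le p_c(n)$ and fails if $r>p_c(n)$.
\end{corollary}

By (H2), problem \eqref{eq} has a unique solution $(u,u_t)\in C(\R,H^1\times L^2)$, supported in $|x|\le|t|+R$; see [GV]. The local conservation laws used below hold in the sense of distributions. As usual one mollifies in $x$, and removes the mollifier using the half derivative in $L^{2(n+1)/(n-1)}_{t,x}$ that the Strichartz estimates provide.

The proof occupies Section 2. A monotonicity formula shows that the limit of the solution in the cone is either $1$ or $0$. In the second case we show that the source, although it changes sign, acts on averages of plane waves as a positive one. For small energy this comes from a bound for the energy on null planes. For large energy it comes from a dilation identity on null planes. The Radon transform then shows that the solution emits no radiation, and finally we prove that such a solution is zero.

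Several ingredients are borrowed. The dilation and conformal multipliers are those of Morawetz (see [St]), and the monotone quantity of Step 1 is akin to the functional of Antonini and Merle [AM]. Step 6 is a dual form of the $L^p$ estimate for the Radon transform in [YZ]. Its test functions are essentially the self-similar waves of [ZH], used as in [ISW]. The idea of avoiding sign conditions by testing the source away from the initial support goes back to [J].

\section{Proof of Theorem \ref{main}}

Put $p=p_c(n)$, $p'=p/(p-1)$ and
\[
m=\frac{n-1}2,\qquad\mu=\frac{n+1}m,\qquad\mu'=\frac\mu{\mu-1},\qquad a=m-\frac1p.
\]
We have $0<a<m$ and $p<\mu$, and the equation for $p$ gives
\begin{equation}\label{exp}
a=n-mp=n+1-2p'.
\end{equation}

We translate time so that the data are given at $t=t_0$, where $t_0\ge R+1$. Then $u$ is supported in $|x|\le t-1$. Integrals in $x$ are over $\R^n$, and integrals in $t$ are over $(t_0,\infty)$ unless limits are shown. We write $\|\cdot\|$ for the $L^2(\R^n)$ norm, $|\partial u|^2=u_t^2+|\nabla u|^2$ and $V_\pm=\max(\pm V,0)$. Constants $C$ depend only on $n$ and $f$. Constants $A$ may also depend on $u$ and $t_0$. Neither depends on the parameters $T$ and $s$ below.

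Fix $\delta\in(0,1/4)$ such that (H3) holds for $|u|\le\delta$. Define
\[
D=(1-u)f,\qquad B=|u|^\mu1_{|u|>\delta},\qquad\Theta=f\,1_{|u|\le\delta}+B,
\]
and $\theta(t)=\int\Theta(u)\,dx$, $\beta(t)=\int B(u)\,dx$. By (H3), $|V|\le|u|f$ for $|u|\le\delta$. By (H2), for large $|u|$ the function $|f|$ increases with $|u|$, and $V$ and $D$ are at least $u^2/C$. It follows that
\begin{equation}\label{basic}
\begin{gathered}
|f|+|f|^{\mu'}+|uf|+|V|+|u|^p+|u|^\mu\le C\Theta,\\
f\ge\Theta-CB,\qquad V_+\le CD.
\end{gathered}
\end{equation}

For $\omega\in S^{n-1}$ let
\[
q=t-x\cdot\omega,\qquad Lu=u_t+\omega\cdot\nabla u,
\]
and let $\av{\,\cdot\,}$ denote the average over $\omega$. On the support of $u$ we have $1\le t-|x|\le q\le2t$. If $|x|\le t$ and $\omega$ makes an acute angle $\vartheta$ with $x$, then $q\ge t(1-\cos\vartheta)$; for the other $\omega$ we have $q\ge t$. Hence
\begin{equation}\label{cap}
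\av{1_{q\le y}}\le C(y/t)^m\qquad(|x|\le t,\ y>0).
\end{equation}

\emph{We assume from now on that \eqref{inv} fails, and we prove that $u=0$.} We speak of Case I when $E<E_*$, with $E_*$ to be chosen small, and of Case II when (H4) holds.

\medskip
{\bf Step 1.}
\medskip

Let $e=\frac12|\partial u|^2+V$ and $\mathcal L=\frac12u_t^2-\frac12|\nabla u|^2-V$. Conservation of energy and momentum reads
\begin{equation}\label{cons}
\partial_te=\dv(u_t\nabla u),\qquad\partial_t(u_t\nabla u)=\dv(\nabla u\otimes\nabla u)+\nabla\mathcal L.
\end{equation}
Let $Su=tu_t+x\cdot\nabla u$ and
\[
K=\frac t2|\partial u|^2+u_t\,x\cdot\nabla u\ \ge\ \frac{t-|x|}2|\partial u|^2.
\]
From \eqref{cons} and the equation we get the dilation identity
\begin{equation}\label{dil}
\partial_t(K+tV+muu_t)=\dv\big((Su+mu)\nabla u+x\mathcal L\big)+(n+1)V+muf.
\end{equation}
Set
\[
Q_0=\int(K+muu_t)\,dx,\qquad Q=Q_0+t\int V\,dx,\qquad M=\int u\,dx.
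\]
Then
\begin{equation}\label{Qprime}
Q'=\int\big((n+1)V+muf\big)dx,\qquad M''=\int f\,dx.
\end{equation}
We have $2tK=(Su)^2+t^2|\nabla u|^2-(x\cdot\nabla u)^2$, and integration by parts gives
\[
2tQ_0=\|Su+mu\|^2+m(m+1)\|u\|^2+\int\big(t^2|\nabla u|^2-(x\cdot\nabla u)^2\big)dx.
\]
Since $\|Su\|^2\le2\|Su+mu\|^2+2m^2\|u\|^2$, it follows that
\begin{equation}\label{Q0}
Q_0\ge\frac12\int K\,dx\ge\frac14\int(t-|x|)|\partial u|^2dx.
\end{equation}
Also $V\ge u^2/C-C$, so conservation of energy yields
\begin{equation}\label{crude}
\|\partial u\|^2+\|u\|^2+\int|V|\,dx+|M|+|M'|\le At^n.
\end{equation}

We now introduce
\[
\Psi=t^{-n-1}(Q-mM')-m(n+1)t^{-n-2}M,\qquad G=\frac{n+1}tQ_0+m\int D\,dx.
\]
Note that $G\ge0$. By \eqref{Qprime},
\begin{equation}\label{mono}
\Psi'=-t^{-n-1}G+m(n+1)(n+2)\,t^{-n-3}M.
\end{equation}

\begin{lemma}\label{dich}
For every choice of $t_0\ge R+1$, both $\Psi$ and $t^{-n-1}Q$ tend to zero as $t\to\infty$.
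\end{lemma}

\begin{proof}
By \eqref{crude},
\begin{equation}\label{Psi}
\Psi=t^{-n}\int V\,dx+t^{-n-1}Q_0+O(1/t),
\end{equation}
and the last term of \eqref{mono} is $O(t^{-3})$. Since $V\ge V(1)$, the function $\Psi$ is bounded below. Hence it has a limit $\Psi_\infty$, and $\int t^{-n-1}G\,dt<\infty$. In particular
\begin{equation}\label{littleo}
\int_T^{2T}G\,dt=o(T^{n+1}).
\end{equation}

Let $g_T(x,t)=V(u(Tx,Tt))$ on $\Omega=\{1<t<2,\ |x|<t\}$. For every $\epsilon>0$ the distance from $V(u)$ to the set $\{0,V(1)\}$ is at most $\epsilon+C_\epsilon D(u)$. So \eqref{littleo} gives
\begin{equation}\label{two}
{\rm dist}\big(g_T,\{0,V(1)\}\big)\to0\quad\text{in }L^1(\Omega).
\end{equation}
By \eqref{cons}, $\nabla_{t,x}g_T=\dv_{t,x}X_T$, where the entries of the matrix $X_T$ are quadratic forms in $(\partial u)(Tx,Tt)$. By \eqref{Q0} and \eqref{littleo}, $X_T\to0$ in $L^1_{\rm loc}(\Omega)$.

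This forces $g_T$ to be nearly constant in measure, by the argument of Allard's constancy lemma [A], which we recall. After mollifying on a sufficiently small scale we may suppose that $g_T$ and $X_T$ are smooth. Let $\chi\in C_0^\infty(\Omega)$ equal $1$ on a connected open set $\Omega'$, and let
\[
R_T=\Delta_{t,x}^{-1}\dv_{t,x}\dv_{t,x}(\chi X_T).
\]
Then $R_T\to0$ as distributions. By the weak $L^1$ bound of Calder\'on and Zygmund, $R_T\to0$ in measure as well. The function $g_T-R_T$ is harmonic in $\Omega'$, and its gradient tends to zero as a distribution, hence locally uniformly. So there are constants $\gamma_T$ such that $g_T-\gamma_T\to0$ locally in measure in $\Omega'$.

Since $\Omega'$ is arbitrary, \eqref{two} shows that along a sequence $T\to\infty$ the functions $g_T$ converge in $L^1(\Omega)$ to a constant $\gamma\in\{0,V(1)\}$. Average \eqref{Psi} over $[T,2T]$ and use \eqref{littleo}. We find $\Psi_\infty=\gamma\,{\rm vol}({\bf B}^n)$, where ${\bf B}^n$ is the unit ball.

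If $\gamma=V(1)$, then \eqref{Psi} gives
\[
t^{-n}\int_{|x|<t}\big(V(u)-V(1)\big)dx+t^{-n-1}Q_0\to0.
\]
Because of \eqref{Q0} and the inequality $(u-1)^2\le\epsilon+C_\epsilon(V(u)-V(1))$, this implies \eqref{inv}, which we have excluded. Thus $\Psi_\infty=0$. Finally, $t^{-n-1}Q=\Psi+O(1/t)$.
\end{proof}

\medskip
{\bf Step 2.}
\medskip

The energy density $e$ has no sign. Nevertheless $E$ controls $u$ locally at all late times.

\begin{lemma}\label{local}
There is $t_*$ such that
\[
\iint_{\mathcal B}|\partial u|^2dx\,dt\le CE
\]
for every ball $\mathcal B\subset\R^{n+1}$ of radius $7$ whose center $(x_1,t_1)$ has $t_1\ge t_*$. In particular $E\ge0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Vminus}
\liminf_{t\to\infty}\ t^{-m}\int V_-\,dx=0.
\end{equation}
Outside the interval $1/2<u<3/2$ we have $|u|\le C(D^{1/p}+D)$. For this interval we apply the $L^1$ Poincar\'e inequality on $|x|<t$ to a Lipschitz function of $u$ which equals $0$ for $u\le1/4$ and $1$ for $u\ge1/2$. By \eqref{Q0},
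\[
|\{u>1/2\}|\le Ct\int_{1/4<u<1/2}|\nabla u|\,dx\le Ct\Big(\int D\,dx\Big)^{1/2}\|\nabla u\|\le Ct^{3/2}G.
\]
With Young's inequality and \eqref{exp} we obtain
\begin{equation}\label{absorb}
m(n+1)(n+2)\,t^{-2}|M|\le\tfrac12G+Ct^{a-1}\qquad\text{for }t\ge C.
\end{equation}

For the moment, give the data at a large time $T$ in place of $t_0$. Then $Q(T)=TE+\int(u_1\,x\cdot\nabla u_0+mu_0u_1)\,dx$, so $|\Psi(T)|\le AT^{-n}$. Integrating \eqref{mono} over $(T,\infty)$ and using Lemma \ref{dich} and \eqref{absorb}, we get
\[
\int_T^{2T}G\,dt\le A(T+T^a).
\]
For $T\le t\le2T$ we now have $t-|x|\ge T-R\ge t/4$ on the support of $u$. So $G\ge C^{-1}\int(|\partial u|^2+D)\,dx$ there. Returning to the initial time $t_0$,
\[
\int_{t_0}^{t_0+T}\!\!\int\big(|\partial u|^2+D\big)dx\,dt\le A(T+T^a).
\]
Now $\int V_-\,dx=\int V_+\,dx+\frac12\|\partial u\|^2-E$ and $V_+\le CD$. Since $\max(1,a)<m+1$, \eqref{Vminus} follows.

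For a smooth function $\psi$, \eqref{cons} gives
\begin{equation}\label{anec}
\frac d{dt}\int\psi(q)\,(e+u_t\,\omega\cdot\nabla u)\,dx=\int\psi'(q)\,(Lu)^2dx.
\end{equation}
Take $t_*=4t_0+32$. It suffices to consider centers with $|x_1|\le t_1+10$, since $u=0$ on the other balls. Let $\Sigma$ be the set of $\omega$ with $|x_1\cdot\omega|\le|x_1|/2$, and let $q_1=t_1-x_1\cdot\omega$. Choose $\psi$ nonincreasing, equal to $1$ for $q\le q_1-11$ and to $0$ for $q\ge q_1+11$, with $\psi'\le-1/C$ for $|q-q_1|\le10$.

For $\omega\in\Sigma$ we have $q_1-11\ge2t_0$, so $\psi(q)=1$ on the support of the data. Integrate \eqref{anec} over $\omega\in\Sigma$ and over $(t_0,t)$. As $\Sigma=-\Sigma$, the initial term is $|\Sigma|E$. Since $e+u_t\,\omega\cdot\nabla u\ge-V_-$, \eqref{cap} shows that the term at time $t$ is at least $-C(t_1/t)^m\int V_-\,dx$. Letting $t\to\infty$ along the sequence in \eqref{Vminus}, we obtain
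\[
\iint_{\mathcal B}\int_\Sigma(Lu)^2d\omega\,dx\,dt\le CE.
\]
The inner integral is at least $|\partial u|^2/C$.
\end{proof}

\medskip
{\bf Step 3.}
\medskip

Next we control the large values of $u$. In Case II put $D_h=(h-u)f-\mu V$. This function is positive for $u\ne0$ and comparable to $f$ near $u=0$. By (H4), $V/|u-h|^\mu$ increases with $|u-h|$ for large $|u|$, so $V\ge|u|^\mu/C$ there. Hence, for every $\epsilon>0$,
\begin{equation}\label{Dh}
D_h\le C\Theta,\qquad\Theta\le C(V_++D_h),\qquad V_-+|f|\le\epsilon V_++C_\epsilon D_h.
\end{equation}
Since $m\mu=n+1$ and $D\ge0$, we have for $0\le\lambda\le1$
\begin{equation}\label{convex}
\begin{aligned}
(n+1)(1-\lambda)V+muf&=m\big(\lambda+(1-\lambda)h\big)f-m\lambda D-m(1-\lambda)D_h\\
&\le m\big(\lambda+(1-\lambda)h\big)f-m(1-\lambda)D_h.
\end{aligned}
\end{equation}

\begin{lemma}\label{large}
Let $w(t)=(1+t/T)^{-s}$ with $T\ge1$ and $0<s\le n+2$. In Case I, if $E_*$ is small,
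\begin{equation}\label{largeI}
\int w\beta\,dt\le A+CE^{2/(n-1)}\int w\theta\,dt.
\end{equation}
In Case II,
\begin{equation}\label{largeII}
\int w\theta\,dt\le A+C\iint wD_h\,dx\,dt.
\end{equation}
In both cases $\int w\theta\,dt<\infty$ when $s=n+2$.
\end{lemma}

\begin{proof}
Consider the conformal energy
\[
\mathcal C=\int\big\{(t^2+|x|^2)e+2tu_t\,x\cdot\nabla u+2mtuu_t-mu^2\big\}dx.
\]
By \eqref{cons}, $\mathcal C'=2tQ'$. Let $N=|\nabla u+xu_t/t|^2$. Integration by parts gives
\[
2\mathcal C=\|Su+2mu\|^2+\sum_{i<j}\|x_i\partial_ju-x_j\partial_iu\|^2+\int\big\{t^2N+2(t^2+|x|^2)V\big\}dx.
\]
Therefore $\int(\frac12N+V_+)\,dx\le t^{-2}\mathcal C+2\int V_-\,dx$. If $0\le w\le1$ is any nonincreasing function, then $\int_\tau^\infty wt^{-2}dt\le w(\tau)/\tau$. So Fubini's theorem yields
\begin{equation}\label{conf}
\iint w\big(\tfrac12N+V_+\big)dx\,dt\le A+2\iint wV_-\,dx\,dt+2\int w\,(Q')_+\,dt.
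\end{equation}

In Case II, \eqref{convex} with $\lambda=0$ gives $Q'\le m\int|f|\,dx$. We apply \eqref{conf} with $w$ cut off at a finite time, and absorb the term $\epsilon V_+$ coming from \eqref{Dh}. Removing the cutoff and using \eqref{Dh} once more, we get \eqref{largeII}. Moreover $\Theta\le C(1+V_+)$, so $\theta\le At^n$ by \eqref{crude}.

We turn to Case I. Fix $\phi\ge0$, smooth, with integral one and supported in the unit ball of $\R^{n+1}$. For a ball $\mathcal B$ as in Lemma \ref{local}, let $\bar u=\bar u(x_1,t_1)$ be the mean of $u$ against the translate of $\phi$ to the center. By Lemma \ref{local} and the inequalities of Poincar\'e and Sobolev,
\begin{equation}\label{poin}
\|u-\bar u\|_{H^1(\mathcal B)}+\|u-\bar u\|_{L^\mu(\mathcal B)}\le C\sqrt E.
\end{equation}
Testing the equation with the same translate of $\phi$ shows that the mean of $f(u)$ is $O(\sqrt E)$. If $|\bar u|\le1$, then $|f(u)-f(\bar u)|\le C(|u-\bar u|+|u-\bar u|^{\mu-1})$, and so $|f(\bar u)|\le C\sqrt E$. For small $E_*$ this excludes the values $\bar u=\pm\delta/4$. But $\bar u$ is continuous in $x_1$ and vanishes for large $|x_1|$. Hence $|\bar u|<\delta/4$ whenever $t_1\ge t_*$.

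Now let $|x_1|\le t_1$ and introduce the coordinates
\[
y=\frac{t^2-|x|^2-t_1^2+|x_1|^2}{2t_1},\qquad\xi=x-x_1.
\]
They are uniformly bi-Lipschitz on $\mathcal Q=\{|y|<3,\ |\xi|<2\}\subset\mathcal B$, and $|\nabla_\xi u|^2=N$. The unit ball $\mathcal B_1$ about $(x_1,t_1)$ lies in $\{|y|<2,\ |\xi|<1\}$.

Let $v=(|u|-\delta/2)_+$. Then $v\le|u-\bar u|$ and $B\le(2v)^\mu$, and $|u-\bar u|\ge\delta/4$ wherever $v\ne0$. By \eqref{poin} and the trace inequality, the set $\{v\ne0\}$ has measure at most $CE$ in each slice $y={\rm const}$ of $\mathcal Q$. For small $E_*$ this is less than half of the slice. So Poincar\'e's inequality on the slices gives
\[
\|v\|_{L^2(\mathcal Q)}^2\le C\|\nabla_\xi v\|_{L^2(\mathcal Q)}^2\le C\iint_{\mathcal B}N\,dx\,dt.
\]
Rescaling $y$ in Sobolev's inequality on $\R^{n+1}$, one gets
\[
\|z\|_{L^\mu}^\mu\le C\|\partial_yz\|_{L^2}^{2/(n-1)}\|\nabla_\xi z\|_{L^2}^{2+2/(n-1)}.
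\]
We apply this to $z=\chi v$, where $\chi\in C_0^\infty(\mathcal Q)$ equals $1$ on $\{|y|<2,\ |\xi|<1\}$. Since $\|z\|_{H^1}\le C\sqrt E$, we arrive at
\[
\iint_{\mathcal B_1}B\,dx\,dt\le CE^{2/(n-1)}\iint_{\mathcal B}N\,dx\,dt.
\]
Multiply by $w(t_1)$ and integrate over all centers with $t_1\ge t_*$, $|x_1|\le t_1$. As $w\le1$ and $|w'|\le(n+2)w$, this gives
\[
\int w\beta\,dt\le A+CE^{2/(n-1)}\iint wN\,dx\,dt.
\]
Here $A$ accounts for the times $t\le t_*+1$. By \eqref{basic}, the right side of \eqref{conf} is at most $A+C\int w\theta\,dt$, and \eqref{largeI} follows. Finally, $\theta\le Ct^n+\beta$ and $\int N\,dx\le At^n$, which proves the last assertion in Case I.
\end{proof}

\medskip
{\bf Step 4.}
\medskip

We claim that in both cases
\begin{equation}\label{upper}
\int_{t_0}^T\theta\,dt\le AT^a\qquad(T\ge t_0).
\end{equation}
Let $w_1=(1+t/T)^{-n-2}$. We first prove
\begin{equation}\label{pre}
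\int w_1\theta\,dt\le A+CT^{-2}\int w_1|M|\,dt.
\end{equation}

In Case I we have $\theta\le M''+C\beta$ by \eqref{basic}. We multiply by $w_1$ and absorb the $\beta$ term by \eqref{largeI}, taking $E_*$ small. Then we integrate by parts twice. The terms at infinity vanish by \eqref{crude}, and $|w_1''|\le CT^{-2}w_1$. This proves \eqref{pre}.

In Case II let $w=(1+t/T)^{-n-1}$ and $\lambda=t/(t+T)$. Then $tw'=-(n+1)\lambda w$ and $(1-\lambda)w=w_1$. By \eqref{Qprime}, \eqref{convex} and $Q_0\ge0$,
\[
(wQ)'\le w\int\big((n+1)(1-\lambda)V+muf\big)dx\le m\,gM''-mw_1\int D_h\,dx,
\]
where $g=w-(1-h)w_1$. By Lemma \ref{dich}, $wQ\to0$ as $t\to\infty$. We integrate over $(t_0,\infty)$, integrate by parts twice, and use $|g''|\le CT^{-2}w_1$. Together with \eqref{largeII} this gives \eqref{pre}.

Now insert $T^{-2}|u|\le\epsilon|u|^p+C_\epsilon T^{-2p'}$ into \eqref{pre}. The left side is finite, so
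\[
\int w_1\theta\,dt\le A+CT^{-2p'}\int w_1t^n\,dt\le AT^{n+1-2p'}.
\]
By \eqref{exp}, this proves \eqref{upper}.

\medskip
{\bf Step 5.}
\medskip

The next lemma takes the place of the positivity of the source. Let
\[
a<s\le\frac{a+m}2,\qquad T\ge1,\qquad w(t)=\Big(1+\frac tT\Big)^{-s},\qquad\psi(q)=\Big(1+\frac qT\Big)^{-s}.
\]
In Case I put $\eta=\psi$. In Case II put
\[
\eta=\big(\lambda+(1-\lambda)h\big)\psi,\qquad\lambda=\frac s{n+1}\,\frac q{q+T}\le\frac12.
\]

\begin{lemma}\label{pos}
In both cases
\[
\int w\theta\,dt\le A+C\iint f(u)\,\av{\eta(q)}\,dx\,dt.
\]
\end{lemma}

\begin{proof}
By \eqref{cap}, $\av{q^{-s}}\le Ct^{-s}$ for $|x|\le t$. Since also $q\le2t$,
\[
w/C\le\av{\psi(q)}\le Cw\qquad(|x|\le t).
\]
The integrals in the lemma converge absolutely by \eqref{upper}, because $s>a$. In Case I, \eqref{basic} gives
\[
\iint f\,\av{\psi}\,dx\,dt\ge\frac1C\int w\theta\,dt-C\int w\beta\,dt,
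\]
and \eqref{largeI} finishes the proof if $E_*$ is small. This is the last condition on $E_*$, and like the others it involves only $n$ and $f$.

In Case II we multiply \eqref{dil} by $\psi(q)$ and integrate in $x$. Since $L(\psi'(q))=0$, we have $2\int\psi'\,uLu\,dx=\frac d{dt}\int\psi'u^2dx$. Hence
\[
I(t)=\int\Big\langle\psi\,(K+tV+muu_t)-\frac m2\psi'u^2\Big\rangle dx
\]
satisfies
\[
I'=\int\Big\langle\psi\big((n+1)V+muf\big)+\psi'\,(K_\omega+qV)\Big\rangle dx,
\]
where $K_\omega=Su\,Lu-\frac q2(u_t^2-|\nabla u|^2)$. Let $x'$ and $\nabla'u$ be the components of $x$ and $\nabla u$ orthogonal to $\omega$. Then
\[
2qK_\omega=|q\nabla'u+x'Lu|^2+(t^2-|x|^2)(Lu)^2\ge0.
\]
Since $q\psi'=-(n+1)\lambda\psi\le0$, \eqref{convex} yields
\begin{equation}\label{Iprime}
I'\le m\int f\,\av\eta\,dx-\frac m2\int D_h\av\psi\,dx.
\end{equation}

To treat $I$ at infinity we write
\[
I=\int\av\psi(K+tV)\,dx+\frac m2\frac d{dt}\int\av\psi u^2dx-m\int\av{\psi'}u^2dx.
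\]
The term with $K$ and the last term are nonnegative. Fix $T$ and $s$, and average $I$ against a smooth bump function on $[\tau,2\tau]$. The average is at least
\[
-CT^s\tau^{-s}\int_\tau^{2\tau}\big(\theta+\tau^{-2}\|u\|^2\big)dt\ \ge\ -AT^s\tau^{a-s}.
\]
Here we used \eqref{upper} and $\tau^{-2}u^2\le\tau^{-2}|u|+|u|^\mu\le C\Theta+\tau^{-2p'}$. Thus $\limsup_{t\to\infty}I(t)\ge0$. As $I(t_0)\le A$, integration of \eqref{Iprime} gives
\[
\iint wD_h\,dx\,dt\le A+C\iint f\,\av\eta\,dx\,dt.
\]
It remains to apply \eqref{largeII}.
\end{proof}

\medskip
{\bf Step 6.}
\medskip

The integral $\iint f\av{\eta(q)}\,dx\,dt$ pairs $\eta$ with the Radon transform of the source over null planes. We now estimate it by the $L^p$ norm of $u$ at large times. By \eqref{upper},
\[
\Lambda=\liminf_{\tau\to\infty}\ \tau^{-a}\int_\tau^{2\tau}\!\!\int|u|^p\,dx\,dt<\infty.
\]

Let $\varphi$ be smooth on $|x|\le t-1$, with $\varphi_{tt}-\Delta\varphi=g$, and put
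\[
\Gamma(\varphi)=\int(\varphi u_t-\varphi_tu)\,dx\Big|_{t=t_0}.
\]
Let $\rho_\tau(t)=\rho(t/\tau)$, where $\tau>t_0$ and $\rho$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Testing the equation with $\rho_\tau\varphi$ gives
\begin{equation}\label{test}
\iint\rho_\tau(f\varphi-ug)\,dx\,dt+\Gamma(\varphi)=\iint u\,(2\rho_\tau'\varphi_t+\rho_\tau''\varphi)\,dx\,dt.
\end{equation}
Suppose that, for large $t$ and some function $k$,
\begin{equation}\label{k}
|\varphi_t|+|\varphi|/t\le t^{-m}k(t-|x|).
\end{equation}
By \eqref{exp}, $-1-m+n/p'=-a/p$. So H\"older's inequality bounds the absolute value of the right side of \eqref{test} by
\begin{equation}\label{rem}
C\Big(\tau^{-a}\int_\tau^{2\tau}\!\!\int|u|^p\,dx\,dt\Big)^{1/p}\|k\|_{L^{p'}(1,\infty)}.
\end{equation}

\begin{lemma}\label{radon}
Let $\eta$ be smooth on $[1,\infty)$, with $|\eta|+q|\eta'|=O(q^{-s})$ for some $s>a$. Put $\varphi=\av{\eta(q)}$ and
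\[
\alpha_j=\sup_{2^j\le q\le2^{j+1}}\big(q^a|\eta|+q^{a+1}|\eta'|\big),\qquad j\ge0.
\]
Then
\[
\Big|\iint f\varphi\,dx\,dt+\Gamma(\varphi)\Big|\le C\Lambda^{1/p}\Big(\sum_j\alpha_j^{p'}\Big)^{1/p'}.
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is a free wave, and $f\varphi$ is integrable by \eqref{cap} and \eqref{upper}. Recall that $t-|x|\le q\le2t$ and $m-a-1=-1/p'$. By \eqref{cap}, the bound \eqref{k} holds with
\[
k(y)=C\sum_{2^{j+1}\ge y}\alpha_j2^{-j/p'}.
\]
By Young's inequality for sequences,
\[
\|k\|_{L^{p'}(1,\infty)}^{p'}\le C\sum_{i\ge0}\Big(\sum_{j\ge i}\alpha_j2^{-(j-i)/p'}\Big)^{p'}\le C\sum_j\alpha_j^{p'}.
\]
Now let $\tau\to\infty$ in \eqref{test} along a sequence which realizes $\Lambda$.
\end{proof}

For the functions $\eta$ of Step 5 we have $|\Gamma(\varphi)|\le A$. Take first $T=1$. Then $\alpha_j\le C2^{-j(s-a)}$, so Lemmas \ref{pos} and \ref{radon} give
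\[
\int(1+t)^{-s}\theta\,dt\le A(s-a)^{-1/p'}.
\]
If $\Lambda>0$, summation over dyadic intervals shows that the left side is at least $\Lambda/(C(s-a))$ for $s$ close to $a$. This is impossible as $s\to a$. Hence $\Lambda=0$, and therefore
\begin{equation}\label{norad}
\iint f\,\av{\eta(q)}\,dx\,dt=-\Gamma\big(\av{\eta(q)}\big)
\end{equation}
for every $\eta$ as in Lemma \ref{radon}. We return to Lemma \ref{pos}, now with $s=(a+m)/2$. By \eqref{norad} its right side is bounded independently of $T$. Letting $T\to\infty$, we conclude that
\begin{equation}\label{finite}
\int\theta\,dt<\infty.
\end{equation}

\medskip
{\bf Step 7.}
\medskip

We use two classical facts about the forward solution $\varphi$ of $\varphi_{tt}-\Delta\varphi=g$, where $g\in C_0^\infty(\R^{n+1})$. The first is the inequality of Strichartz [Str],
\begin{equation}\label{str}
\|\varphi\|_{L^\mu(\R^{n+1})}\le C\|g\|_{L^{\mu'}(\R^{n+1})}.
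\end{equation}
The second is the decay of free waves [H, Section 6.2]: $\varphi$ is bounded, and \eqref{k} holds with $k(y)=C_g/y$.

Suppose that $g$ is supported in $t>t_0$. Then $\Gamma(\varphi)=0$. By \eqref{finite}, $f$ is integrable and \eqref{rem} tends to zero. So \eqref{test} gives
\begin{equation}\label{adv}
\iint ug\,dx\,dt=\iint f\varphi\,dx\,dt.
\end{equation}

For $T>2t_0$ and $\omega\in S^{n-1}$ let
\[
H_\omega=\{t>t_0,\ t-x\cdot\omega>T\},\qquad Y(\omega)=\iint_{H_\omega}\Theta\,dx\,dt.
\]
If $g$ is supported in $H_\omega$, then so is $\varphi$. By \eqref{adv}, \eqref{str} and duality, $\|u\|_{L^\mu(H_\omega)}\le C\|f\|_{L^{\mu'}(H_\omega)}$. In view of \eqref{basic}, this implies
\begin{equation}\label{super}
\iint_{H_\omega}B\,dx\,dt\le C\,Y(\omega)^{\mu-1}.
\end{equation}

If $\eta\in C_0^\infty((T,\infty))$, the right side of \eqref{norad} is zero, because $q<2t_0$ on the support of the data. Let $\eta$ increase to the indicator function of $(T,\infty)$. By dominated convergence,
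\[
\Big\langle\iint_{H_\omega}f\,dx\,dt\Big\rangle=0.
\]
So the positive part of the source is balanced by the large values of $u$. More precisely, $\Theta\le f+CB$ and \eqref{super} give
\[
\av Y\le C\av{Y^{\mu-1}}\le C\Big(\int_{T/2}^\infty\theta\,dt\Big)^{\mu-2}\av Y.
\]
In the last inequality we used that $t>T/2$ on $H_\omega\cap{\rm supp}\,u$. Since $\mu>2$, \eqref{finite} shows that $\av Y=0$ when $T$ is large.

Every point with $t>T$ belongs to $H_\omega$ for at least half of the directions $\omega$. Hence $\int_T^\infty\theta\,dt\le2\av Y=0$, and $u=0$ for $t>T$. By uniqueness for the Cauchy problem backward in time, $u=0$ everywhere. This proves Theorem \ref{main}. \qed

\medskip

{\it Proof of Corollary \ref{cor}.} The function $f$ satisfies (H1) and (H2), and $E=O(\varepsilon^2)$. If $r\le p_c(n)$, it satisfies (H3) as well, and Theorem \ref{main} applies.

Let $p_c(n)<r\le(n+3)/(n-1)$. We have $|f(u)|\le C|u|^r$ and $|f'(u)|\le C|u|^{r-1}$ for all $u$. Under these conditions, [GLS, Theorem 1.1] provides for small $\varepsilon$ a global weak solution in $L^{r+1}(\R^n\times(0,\infty))$. That theorem is stated for $n\ge3$, but it is deduced there by iteration from [GLS, Theorem 1.2], and both hold for $n=2$.

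Interpolating \eqref{str} with the energy inequality, we see that on bounded time intervals the forward solution operator maps $L^{(r+1)/r}$ to $L^{r+1}$. So weak solutions in $L^{r+1}$ are unique, and the solution of [GLS] is ours. It cannot satisfy \eqref{inv}, which would force $\int|u|^{r+1}dx\ge t^n/C$ for large $t$. \qed

\begin{thebibliography}{FKL}

\bibitem[A]{A} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986), 1--28.

\bibitem[AM]{AM} C. Antonini and F. Merle, Optimal bounds on positive blow-up solutions for a semilinear wave equation, Int. Math. Res. Not. (2001), 1141--1167.

\bibitem[AW]{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.

\bibitem[C]{C} S. Coleman, Fate of the false vacuum: semiclassical theory, Phys. Rev. D 15 (1977), 2929--2936.

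\bibitem[FKL]{FKL} G. Felder, L. Kofman and A. Linde, Tachyonic instability and dynamics of spontaneous symmetry breaking, arXiv:hep-th/0106179.

\bibitem[F]{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.

\bibitem[GJ]{GJ} Th. Gallay and R. Joly, Global stability of travelling fronts for a damped wave equation with bistable nonlinearity, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 103--140.

\bibitem[GR]{GR} Th. Gallay and G. Raugel, Stability of travelling waves for a damped hyperbolic equation, Z. Angew. Math. Phys. 48 (1997), 451--479.

\bibitem[GSJ]{GSJ} B. Galv\~ao-Sousa and R. L. Jerrard, Accelerating fronts in semilinear wave equations, arXiv:1301.5609.

\bibitem[GLS]{GLS} V. Georgiev, H. Lindblad and C. D. Sogge, Weighted Strichartz estimates and global existence for semilinear wave equations, Amer. J. Math. 119 (1997), 1291--1319.

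\bibitem[GV]{GV} J. Ginibre and G. Velo, The global Cauchy problem for the non linear Klein--Gordon equation, Math. Z. 189 (1985), 487--505.

\bibitem[G1]{G1} R. T. Glassey, Existence in the large for $\Box u=F(u)$ in two space dimensions, Math. Z. 178 (1981), 233--261.

\bibitem[G2]{G2} R. T. Glassey, Finite-time blow-up for solutions of nonlinear wave equations, Math. Z. 177 (1981), 323--340.

\bibitem[H]{H} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.

\bibitem[ISW]{ISW} M. Ikeda, M. Sobajima and K. Wakasa, Test function method for blow-up phenomena of semilinear wave equations and their weakly coupled systems, arXiv:1807.03937.

\bibitem[J]{J} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979), 235--268.

\bibitem[K]{K} A. M. Kamchatnov, `Relativistic' propagation of instability fronts in nonlinear Klein--Gordon equation dynamics, arXiv:2603.09343.

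\bibitem[Sc]{Sc} J. Schaeffer, The equation $u_{tt}-\Delta u=|u|^p$ for the critical value of $p$, Proc. Roy. Soc. Edinburgh Sect. A 101 (1985), 31--44.

\bibitem[Si]{Si} T. C. Sideris, Nonexistence of global solutions to semilinear wave equations in high dimensions, J. Differential Equations 52 (1984), 378--406.

\bibitem[St]{St} W. A. Strauss, Nonlinear Wave Equations, CBMS Regional Conf. Ser. in Math. 73, Amer. Math. Soc., 1989.

\bibitem[Str]{Str} R. S. Strichartz, A priori estimates for the wave equation and some applications, J. Funct. Anal. 5 (1970), 218--235.

\bibitem[TW]{TW} H. Takamura and K. Wakasa, The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions, J. Differential Equations 251 (2011), 1157--1171.

\bibitem[YZ]{YZ} B. T. Yordanov and Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. 231 (2006), 361--374.

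\bibitem[Z]{Z} Y. Zhou, Blow up of solutions to semilinear wave equations with critical exponent in high dimensions, Chinese Ann. Math. Ser. B 28 (2007), 205--212.

\bibitem[ZH]{ZH} Y. Zhou and W. Han, Life-span of solutions to critical semilinear wave equations, Comm. Partial Differential Equations 39 (2014), 439--451.

\end{thebibliography}

\end{document}
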